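\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calP}{\mathcal P}

\begin{document}

\title{Short proofs of two theorems on logarithms of $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal have shown that two transcendental $E$-functions share only
finitely many values at algebraic points, unless one is obtained from the other by
rescaling the variable. They deduced the transcendence of logarithms of values of
$E$-functions, and they also gave an irrationality measure for these logarithms in the
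strict and rational case. We give simpler proofs of both theorems in full generality.
The first is derived directly from the Andr\'e-Beukers linear independence theorem and
the classical form of formal solutions at infinity, without $G$-functions or
$E$-operators. Our proof of the second is elementary and quotes nothing deeper than
Siegel's lemma: a congruence between finite differences replaces Shidlovskii's zero
estimate, and no desingularization is needed.
\end{abstract}

\section{Introduction}

This paper is about the arithmetic nature of $\log f(\xi)$, where $f$ is an
$E$-function and $\xi$ is an algebraic number. Let us first fix the terminology. We
view $\Qbar$ as a subfield of $\C$. Following Siegel \cite{siegel}, an $E$-function is
a series $f(z)=\sum_{k\ge0}a_kz^k/k!$ with algebraic coefficients and the three
properties below.

\smallskip

$(i)$ Some non-zero operator in $\Qbar[z,\frac{d}{dz}]$ annihilates $f$.

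\smallskip

$(ii)$ The largest modulus of a conjugate of $a_k$ is $O(k!^\varepsilon)$ for every
$\varepsilon>0$.

\smallskip

$(iii)$ The least integer $D_k\ge1$ for which $D_ka_0,\ldots,D_ka_k$ are algebraic
integers is $O(k!^\varepsilon)$ for every $\varepsilon>0$.

\smallskip

\noindent We call $f$ {\em strict} if the quantities in $(ii)$ and $(iii)$ are at most
$C_0^{k+1}$ for some $C_0\ge1$. The $E$-functions are entire, and form a
$\Qbar[z]$-algebra stable under derivation and under $z\mapsto\beta z$ for
$\beta\in\Qbar$. Those which are not polynomials are transcendental.

\medskip

The following three statements are due to Fischler and Rivoal \cite{FR}.

\begin{theo}\label{theo:1}
Let $f$ and $g$ be transcendental $E$-functions, and suppose that there is no
$\beta\in\Qbar$ with $f(z)=g(\beta z)$. Then the equation $f(\xi)=g(\eta)$ has only
finitely many solutions $(\xi,\eta)\in\Qbar^2$. This amounts to saying that
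$f(\Qbar)\cap g(\Qbar)$ is finite.
\end{theo}

\begin{coro}\label{coro:1}
Let $f$ be a non-zero $E$-function, different from $e^{\beta z}$ for every
$\beta\in\Qbar$. For all but finitely many $\xi\in\Qbar$, the number $f(\xi)$ is
non-zero and all its logarithms are transcendental.
\end{coro}

\begin{theo}\label{theo:2}
Let $f$ be a strict $E$-function with rational coefficients and $\xi$ a non-zero
rational number. Suppose that $f(\xi)>0$ and that the real logarithm $\ln f(\xi)$ is
irrational. Then one can find $c,d>0$ such that
\begin{equation}\label{eq:measure}
\Big|\ln f(\xi)-\frac ab\Big|\ge\exp(-cb^d)
\quad\mbox{for all integers $a$ and $b\ge1$.}
\end{equation}
\end{theo}

Our aim is to prove them more simply. Along the way we obtain an explicit exponent: if
$f$ satisfies a homogeneous linear differential equation of order $m$, with
coefficients in $\Q[z]$ of degree at most $q$, then $d=6m(q+1)+3$ is admissible in
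\eqref{eq:measure}.

\medskip

In \cite{FR}, Theorem~\ref{theo:1} is obtained from a theorem of Adamczewski and Rivoal
\cite{ar} when the common value is algebraic, and from Delaygue's Lindemann-Weierstrass
theorem \cite{delaygue} when it is transcendental. Delaygue's proof combines Beukers'
lifting theorem, Andr\'e's theory of $E$-operators \cite{andre} and the singularities
of the $G$-function $\sum a_kz^k$; for $E$-functions in Siegel's sense, these tools have
to be taken from \cite{andre2,lepetit}. We keep only one of these ingredients, namely
the linear case of the lifting theorem, which deals with a single differential system at
a single regular point. The real issue, which is that the ratio $\eta/\xi$ varies, is
settled by looking at the exponential parts of formal solutions at infinity. This step
involves no arithmetic, so neither the growth conditions nor the nature of the common
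value play a role in it. The idea of separating $f(z)$ from $g(\beta z)$ by a finite
invariant is Delaygue's, and exponential parts correspond to his singularities under the
Laplace transform. The final counting argument follows \cite{FR}. Expansions at infinity
are also combined with the lifting theorem, for another purpose, in \cite{FRfield}.

\medskip

The simplification is greater for Theorem~\ref{theo:2}, to which most of \cite{FR} is
devoted. As there, we take $\xi=1$ and bound $|f(1)-e^\beta|$ from below for
$\beta=a/b$. Fischler and Rivoal first remove the singularities of the differential
system by a variant of Beukers' lemma \cite[Theorem~1.5]{beukers}, the case where $f(1)$
is algebraic being covered by a theorem of Mahler. They then adjoin $e^{\beta z}$ to the
system and go through the proof of Shidlovskii's linear independence measure
\cite{shid}, keeping track of $\beta$; this calls for the effective zero estimate of
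\cite{bb,bcy}. The recent treatment of the Siegel-Shidlovskii method by Adamczewski and
Faverjon \cite{af} dispenses with $G$-functions, but it still relies on Shidlovskii's
zero estimate.

We use none of these results. We construct a polynomial $\psi(t)$ adapted to $f$ alone,
and we take care of the exponential as Hermite did \cite{hermite}, by multiplying by
powers of $t-\beta$. This produces integers divisible by $n!$, which are smaller than
$n!$ if $f(1)$ is very close to $e^\beta$. Two remarks show that they are not all zero:
a rational number with a large denominator cannot be a root of $\psi$ of high
multiplicity, and a polynomial in $\Z[x]$ which is divisible by $n!$ at $n$ consecutive
integers is divisible by $n!$ at every integer.

The separate ingredients are classical. The polynomial $\psi$ is a Borel-transformed
version of the Pad\'e-type approximants of the second kind used by the Chudnovskys
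\cite{chud}. The sum of all derivatives of a polynomial, and non-vanishing by
divisibility, are familiar from Hurwitz's version \cite{hurwitz} of Hermite's proof. The
sums $\nu!\sum_{k\le\nu}a_k/k!$ are those of Beukers, B\'ezivin and Robba \cite{bbr}.
What seems to be new is the use of the two remarks above in place of a zero estimate.

\medskip

Theorem~\ref{theo:1} and Corollary~\ref{coro:1} are proved in Section~\ref{sec:1}.
Section~\ref{sec:2}, which can be read independently, contains the lower bound for
$|f(1)-e^\beta|$, and Theorem~\ref{theo:2} is deduced from it in Section~\ref{sec:3}.

\section{Proof of Theorem~\ref{theo:1}}\label{sec:1}

\subsection{Two known results}

The only arithmetic input of this section is the following theorem, due to Beukers
\cite[Corollary~1.4]{beukers} for strict $E$-functions and to Andr\'e
\cite[\S1.7]{andre2} in general. Andr\'e derives it from the classical
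Siegel-Shidlovskii theorem without using $E$-operators; see also \cite{af} for a direct
proof in the strict case.

\begin{prop}\label{prop:AB}
Let $Y$ be a vector of $E$-functions such that $Y'=AY$, where the matrix $A$ has entries
in $\Qbar(z)$, and let $\xi\in\Qbar^*$ not be a pole of $A$. If the components of $Y$
are linearly independent over $\Qbar(z)$, then those of $Y(\xi)$ are linearly
independent over $\Qbar$.
\end{prop}

We also need the textbook description of formal solutions, which goes back to Fabry,
Hukuhara and Turrittin; see \cite[Chapters~3 and~5]{vdps}.

\begin{prop}\label{prop:formal}
A system $Y'=AY$ over $\C(z)$ has a basis of formal solutions at infinity, each of the
form
$$
e^{p(z)}z^\lambda\sum_{j=0}^JH_j(z)(\log z)^j,
$$
where $\lambda\in\C$ and, for some $k\ge1$, $p\in z^{1/k}\C[z^{1/k}]$ and the vectors
$H_j$ have entries in $\C(\!(z^{-1/k})\!)$. The finite set of the $p$'s that occur,
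called the exponential parts, does not depend on this basis. If it is $\{0\}$, then
infinity is a regular singularity: the analytic solutions have at most polynomial growth
in sectors at infinity.
\end{prop}

\subsection{Rescaling the variable}

Let $f$ be a transcendental $E$-function, and let $V(f)$ be the $\Qbar(z)$-vector space
spanned by $1$ and all derivatives $f^{(i)}$, $i\ge0$. It has a basis
$1,f,\ldots,f^{(m-1)}$ with $m\ge1$. We let $X(f)$ be the finite set made up of $0$ and
the poles of the coordinates of $f^{(m)}$ in this basis. The basis is then a solution of
a differential system with no pole outside $X(f)$.

\begin{lem}\label{lem:rescale}
Given transcendental $E$-functions $f$ and $g$, there is a finite set $B(f,g)$ such that
$V(f)\cap V(g(\beta z))=\Qbar(z)$ for every $\beta\in\Qbar^*\setminus B(f,g)$.
\end{lem}

\begin{proof}
Let $V$ be a non-zero finite-dimensional $\Qbar(z)$-space of functions, stable under
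derivation. A basis $Y$ of $V$ satisfies a system $Y'=AY$; write $\calP(V)$ for its set
of exponential parts. If $U\subset V$ is another such space, with basis $Z=MY$ and
system $Z'=\widetilde AZ$, then $M'+MA=\widetilde AM$ and $M$ has rank $\dim U$. Hence
multiplication by $M$ maps the formal solutions of the first system onto those of the
second. Since $M$ has rational entries, we get $\calP(U)\subset\calP(V)$. In particular
$\calP(V)$ does not depend on the choice of $Y$.

Now take $U=V(f)\cap V(g(\beta z))$ and assume that $U\ne\Qbar(z)$. Clearing
denominators, we find in $U$ an entire function which is not a polynomial. By
Liouville's theorem it does not have polynomial growth, so $\calP(U)$ contains some
$p_1\ne0$. Then $p_1\in\calP(V(f))$, and $p_1(z)=p_2(\beta z)$ for some
$p_2\in\calP(V(g))$ and some determination of $\beta^{1/k}$. If $\gamma_1z^{s/k}$ and
$\gamma_2z^{s/k}$ are the leading terms of $p_1$ and $p_2$, where $s\ge1$ is an integer,
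it follows that $\beta^s=(\gamma_1/\gamma_2)^k$. There are finitely many pairs
$(p_1,p_2)$, hence finitely many such $\beta$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
We make three observations.

\smallskip

(a) {\em A non-zero $E$-function $h$ has finitely many algebraic zeros.} This is clear
for a polynomial. Otherwise, as in \cite{ar}, Proposition~\ref{prop:AB} shows that $1$
and $h(\xi)$ are linearly independent over $\Qbar$ for $\xi\in\Qbar\setminus X(h)$.

\smallskip

(b) {\em Let $f,g$ be any transcendental $E$-functions. If $f(\xi)=g(\eta)$ with
$\xi\in\Qbar\setminus X(f)$ and $\eta\in\Qbar\setminus X(g)$, then $\eta/\xi\in B(f,g)$.}
Indeed, put $\beta=\eta/\xi$ and $r=\dim V(g)-1$. The $E$-functions
$$
1,\ f(z),\ldots,f^{(m-1)}(z),\ g(\beta z),\ldots,g^{(r-1)}(\beta z)
$$
satisfy a differential system with no pole at $\xi$, and two of them take the same value
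at $\xi$. By Proposition~\ref{prop:AB} they are linearly dependent over $\Qbar(z)$,
which means that $V(f)\cap V(g(\beta z))\ne\Qbar(z)$.

\smallskip

(c) {\em A transcendental $E$-function $f$ takes any given value at finitely many
algebraic points.} Indeed, by (b) with $g=f$, the ratio of two such points outside
$X(f)$ lies in $B(f,f)$.

\smallskip

Let now $f$ and $g$ be as in the theorem. By (c), the equation $f(\xi)=g(\eta)$ has
finitely many algebraic solutions with $\xi\in X(f)$ or $\eta\in X(g)$. By (b), any
other solution has $\eta=\beta\xi$ with $\beta\in B(f,g)$. Then $\xi$ is a zero of the
non-zero $E$-function $f(z)-g(\beta z)$, and (a) leaves finitely many possibilities.
The equivalence of the two formulations follows from (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:1}]
By (a) we may discard the zeros of $f$. If $f$ is transcendental, we apply
Theorem~\ref{theo:1} with $g(z)=e^z$. If $f$ is a polynomial and $f(\xi)=e^\eta$ with
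$\xi,\eta\in\Qbar$, then $\eta=0$ by Proposition~\ref{prop:AB} applied to $1$ and $e^z$.
So $\xi$ is a root of the non-zero polynomial $f-1$.
\end{proof}

\section{An elementary lower bound for $|f(1)-e^\beta|$}\label{sec:2}

\subsection{Statement of the bound}

In this section $f(z)=\sum_{k\ge0}a_kz^k/k!$ is a non-zero strict $E$-function with
rational coefficients, so that $|a_k|\le C_0^{k+1}$ and $D_k\le C_0^{k+1}$. Expanding
the coefficients of an operator that annihilates $f$ on a basis of $\Qbar$ over $\Q$, we
obtain an equation
\begin{equation}\label{eq:ode}
Tf^{(m)}=\sum_{r=0}^{m-1}T_rf^{(r)},
\end{equation}
where $T\ne0$ and the $T_r$ are polynomials in $\Q[z]$ of degree at most $q$. The point
$1$ is allowed to be a zero of $T$. We set $\kappa=m(q+1)$ and $K=6\kappa+2$.

\begin{prop}\label{prop:bound}
Let $\rho>0$. There are constants $C_1\ge2$ and $c_0>0$, depending only on $C_0$, $m$,
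$q$ and $\rho$, with the following property. If $\beta=a/b$ is a fraction in lowest
terms with $|\beta|\le\rho$ and $b\ge C_1$, then
$$
|f(1)-e^\beta|\ge\exp(-c_0b^K\ln b).
$$
\end{prop}

We write $\|\varphi\|$ for the sum of the absolute values of the coefficients of a
polynomial $\varphi$, and we define a linear form $\ell:\Q[t]\to\Q$ by $\ell(t^k)=a_k$.

\subsection{Two lemmas}

We use Siegel's lemma \cite{siegel}, a consequence of the pigeonhole principle, in the
following form. A system of at most $L/2$ homogeneous linear equations in $L$ unknowns,
with integer coefficients bounded in absolute value by $H\ge1$, has a non-zero integer
solution bounded by $LH$.

\begin{lem}\label{lem:psi}
There is a constant $C_1\ge2$, depending only on $C_0$, $m$ and $q$, such that for every
$n\ge1$ some non-zero $\psi\in\Z[t]$ satisfies $\deg\psi\le6\kappa n$,
$\|\psi\|\le C_1^n$ and
\begin{equation}\label{eq:vanish}
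\ell\big((\chi\psi)^{(k)}\big)=0\quad\mbox{whenever $0\le k<3n$, $\chi\in\Q[t]$ and
$\deg\chi<3n$.}
\end{equation}
\end{lem}

\begin{proof}
Write $\psi=\sum_{\nu=0}^{6\kappa n}x_\nu t^\nu$. By Leibniz's formula, it is enough to
solve
\begin{equation}\label{eq:system}
\frac1{k!}\,\ell\big(t^i\psi^{(k)}\big)
=\sum_{k\le\nu\le6\kappa n}\binom\nu k a_{\nu-k+i}\,x_\nu=0
\qquad(0\le i,k<3n).
\end{equation}
The coefficient of $x_\nu$ is the $\nu$-th derivative at $0$ of $z^kf^{(i)}(z)/k!$. So
the rank of this system is at most the dimension of the $\Q$-space spanned by the
functions $z^kf^{(i)}$, $0\le i,k<3n$.

By \eqref{eq:ode} and induction on $i$, the function $T^if^{(i)}$ is a combination of
$f,\ldots,f^{(m-1)}$ whose coefficients are polynomials in $\Q[z]$ of degree at most
$qi$. Hence all the $T^{3n}z^kf^{(i)}$ lie in the span of the $3\kappa n$ functions
$z^sf^{(r)}$ with $0\le s<3n(q+1)$ and $0\le r<m$. Therefore \eqref{eq:system} follows
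from at most $3\kappa n$ of its equations, while there are $6\kappa n+1$ unknowns.
After multiplication by $D_{(6\kappa+3)n}$, the coefficients are integers of absolute
value at most $2^{6\kappa n}C_0^{2(6\kappa+3)n+2}$, and Siegel's lemma gives the result.
\end{proof}

\begin{lem}\label{lem:diff}
Let $P\in\Z[x]$ and $n\ge1$. If $n!$ divides the values of $P$ at $n$ consecutive
integers, then it divides $P(x)$ for every $x\in\Z$.
\end{lem}

\begin{proof}
The polynomial $P$ is a $\Z$-linear combination of the polynomials $s!\binom xs$,
$s\ge0$. The $n$-th finite difference of $s!\binom xs$ is $0$ if $s<n$, and
$s!\binom x{s-n}$ otherwise. Thus
$$
\sum_{i=0}^n(-1)^{n-i}\binom niP(x+i)\equiv0\pmod{n!}\qquad(x\in\Z).
$$
The first and last coefficients of this recurrence are $\pm1$, so divisibility by $n!$
propagates in both directions.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}

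Let $C_1$ be the constant of Lemma~\ref{lem:psi}, let $\beta=a/b$ be as in the
proposition, and put $\delta=f(1)-e^\beta$. We take an integer $n\ge1$, to be chosen at
the end, and the corresponding polynomial $\psi$. We set $N=Kn$ and $\Delta=b^ND_N$.

\subsubsection{Construction of integers divisible by $n!$}

Let $\mu\ge0$ be the order of vanishing of $\psi$ at $\beta$. By Gauss's lemma,
$(bt-a)^\mu$ divides $\psi$ in $\Z[t]$, so $b^\mu$ divides the leading coefficient of
$\psi$. Hence $b^\mu\le C_1^n\le b^n$, that is, $\mu\le n$. Write
$$
\psi(t)=\sum_{s\ge0}\gamma_s(t-\beta)^{\mu+s},\qquad
\gamma_s=\frac{\psi^{(\mu+s)}(\beta)}{(\mu+s)!}\in b^{-N}\Z,\qquad\gamma_0\ne0.
$$
For $n\le j<2n$ we consider
$$
\varphi_j=(t-\beta)^{j-\mu}\psi=\sum_{s\ge0}\gamma_s(t-\beta)^{j+s},\qquad
\Phi_j=\sum_{k\ge0}\varphi_j^{(k)},\qquad
w_j=\Delta\big(\ell(\Phi_j)-\Phi_j(\beta)\big).
$$
Since $0\le j-\mu<2n$, the polynomial $b^N\varphi_j$ has integer coefficients and degree
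at most $N$. Therefore $\Delta\,\ell(\varphi_j^{(k)})\in k!\,\Z$ for all $k$, and this
number is $0$ for $k<3n$ by \eqref{eq:vanish}. Thus
\begin{equation}\label{eq:div1}
\Delta\,\ell(\Phi_j)\in(3n)!\,\Z.
\end{equation}
On the other hand $\Phi_j(\beta)=\sum_s\gamma_s(j+s)!$, so that
\begin{equation}\label{eq:div2}
\Delta\,\Phi_j(\beta)=j!\,P(j),\quad\mbox{where}\quad
P(x)=\sum_{s\ge0}\Delta\gamma_s\,(x+1)\cdots(x+s)\in\Z[x].
\end{equation}
In particular, every $w_j$ is an integer multiple of $n!$. Note that $P$ does not depend
on $j$, and that $P(-1)=\Delta\gamma_0\ne0$.

\subsubsection{Upper bounds}

For $\varphi=t^\nu$, the sum of all derivatives is $\Phi=\nu!\sum_{k\le\nu}t^k/k!$, and
$$
\ell(\Phi)-\Phi(\beta)=\nu!\sum_{k\le\nu}\frac{a_k-\beta^k}{k!}
=\nu!\,\delta-\sum_{k>\nu}\frac{\nu!}{k!}(a_k-\beta^k).
$$
With $R=C_0+\rho+1$ we have $|a_k-\beta^k|\le R^{k+1}$. Since $\nu!/k!\le1/(k-\nu)!$,
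the last sum has absolute value at most $R^{\nu+1}e^R$. By linearity,
$$
|w_j|\le\Delta\,\|\varphi_j\|\big(N!\,|\delta|+R^{N+1}e^R\big).
$$
Moreover $\Delta\le b^NC_0^{N+1}$, and both $\|\varphi_j\|$ and $|\gamma_0|$ are at most
$(1+\rho)^NC_1^n$. So there is a constant $C_2\ge1$, depending only on $C_0$, $m$, $q$
and $\rho$, such that
\begin{equation}\label{eq:upper}
|P(-1)|\le(C_2b^K)^n\qquad\mbox{and}\qquad
|w_j|\le(C_2b^K)^n\big(1+N!\,|\delta|\big).
\end{equation}

\subsubsection{Conclusion}

We choose $n=\lceil6C_2b^K\rceil$, so that
\begin{equation}\label{eq:choice}
n!\ge(n/3)^n\ge2\,(C_2b^K)^n.
\end{equation}
Suppose that $w_j=0$ for all $j$ with $n\le j<2n$. By \eqref{eq:div1} and
\eqref{eq:div2}, each of these $n$ values $P(j)$ is then a multiple of $(3n)!/j!$, hence
of $(3n)!/(2n)!$, hence of $n!$. By Lemma~\ref{lem:diff}, $n!$ divides the non-zero
integer $P(-1)$. This contradicts \eqref{eq:upper} and \eqref{eq:choice}.

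Thus some $w_j$ is non-zero, and then $|w_j|\ge n!$. Now \eqref{eq:upper} and
\eqref{eq:choice} give $1+N!\,|\delta|\ge2$, whence
$$
|\delta|\ge\frac1{N!}\ge\exp(-N\ln N).
$$
As $N\le7KC_2b^K$ and $b\ge2$, Proposition~\ref{prop:bound} is proved. \qed

\section{Proof of Theorem~\ref{theo:2}}\label{sec:3}

Replacing $f(z)$ by $f(\xi z)$ does not change $m$ and $q$ in \eqref{eq:ode}, so we
may take $\xi=1$. Put $\theta=\ln f(1)$, $\rho=|\theta|+1$ and
$d=K+1=6m(q+1)+3$. It suffices to prove \eqref{eq:measure} for fractions $\beta=a/b$ in
lowest terms, because its right-hand side decreases with $b$. We may also assume that
$|\theta-\beta|\le1$, so that $|\beta|\le\rho$.

If $b\ge C_1$, the mean value theorem and Proposition~\ref{prop:bound} give
$$
|\theta-\beta|\ge e^{-\rho}\,|e^\theta-e^\beta|\ge\exp(-\rho-c_0b^K\ln b)
\ge\exp\big(-(\rho+c_0)b^d\big).
$$
Only finitely many fractions remain, and none of them is equal to the irrational number
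$\theta$. Hence \eqref{eq:measure} holds for all of them once $c\ge\rho+c_0$ is large
enough. \qed

\begin{Remark*}
As in \cite{FR}, the constant $c$ is effective. Indeed $C_1$ and $c_0$ can be computed
from $C_0$, $m$, $q$ and $\rho$, and the finitely many remaining distances
$|\theta-\beta|$, being non-zero, can be bounded from below numerically.
\end{Remark*}

\bigskip

\noindent Keywords: $E$-functions, logarithms, irrationality measure, Hermite's method,
Siegel's lemma.

\bigskip

\noindent MSC 2020: 11J82 (Primary), 11J91 (Secondary).

\end{document}
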